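\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Lp}{\mathcal L_\psi}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bV}{\mathbf V}
\newcommand{\rk}{\mathbf r}
\newcommand{\cond}{\mathbf c}
\newcommand{\FT}{\operatorname{FT}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Trace functions with arbitrary slopes]{Short sums of trace functions over function fields \\ with arbitrary slopes at infinity}
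\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For large fixed $q$, Sawin and Shusterman obtained nearly square-root cancellation in short sums of trace functions to squarefree moduli $g\in\F_q[u]$, provided the slopes at infinity are at most $1$. We remove this proviso for all odd $q$. In large characteristic the price is a factor $|g|^{1/(2N)}$, where $N$ is the least numerator of a slope, greater than $1$ and different from $2$, of a quadratic twist of the sheaves. Airy sums show that this exponent is best possible for every $N$. In particular, a trace function with no factor that is a phase of degree at most $2$ has sums of size at most about $X^{1/2}|g|^{1/6}$ over intervals of length $X$. Our bounds are uniform under twists by quadratic phases, and we also treat twists by polynomial phases of higher degree.
\end{abstract}

\maketitle
\tableofcontents

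\section{Introduction}

\subsection{Prior work}

\subsubsection{Over $\Z$}

Hooley's Hypothesis $R^*$ \cite{Hoo} predicts square-root cancellation in incomplete Kloosterman sums twisted by a linear phase, and the same question can be asked of any trace function. For a general trace function to a prime modulus, the available method is completion, which stops at about the square root of the modulus \cite{FKMRRS}. Shorter sums can be treated when there is more structure. For smooth squarefree moduli one has the arithmetic exponent pairs of \cite{WX}, and for a Dirichlet character times a polynomial phase one has the Burgess-type bounds of \cite{HBP}.

\subsubsection{Over $\F_q[u]$}

For large fixed $q$, Sawin and Shusterman came close to square-root cancellation for Dirichlet characters to squarefree moduli in \cite{SS19}, and for certain trace functions tame at infinity in \cite{SS20}. Their most general result is the main theorem of \cite{SS25}. It gives
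\begin{equation}\label{SSbound}
\Big|\sum_{|f|<X}t(f)\Big|\le \sqrt q\,X^{\frac12}|g|^{\log_q(2r(t)+c(t))}
\end{equation}
for $X\le|g|$ a power of $q$, and for trace functions $t$ of rank $r(t)$ and conductor $c(t)$ modulo a squarefree $g$, whose sheaves have no factor $\Lp(bx)$ and have \emph{all slopes at infinity at most $1$}. They identify the slope condition as the main restriction of their method, and note that $e(f^2/g)$ prevents one from simply deleting it. For general sheaves with larger slopes and prime $g$, we know of no earlier bound beyond the one given by completion.

Pure Weyl sums $\sum_f e(\alpha f^d)$ were treated geometrically by Sawin \cite{Saw}, who combined the bound of Katz \cite{Katz99} with an estimate for the dimension of a singular locus; see also \cite{HL}.

\subsection{Our results over function fields}

Let $q$ be a power of an odd prime $p$, and put $|f|=q^{\deg f}$. For a Laurent series $\alpha$ in $1/u$, let $\langle\alpha\rangle$ be its coefficient of $u^{-1}$. Fix a nontrivial character $\psi$ of $\F_p$, and put $e(\alpha)=\psi(\operatorname{Tr}_{\F_q/\F_p}\langle\alpha\rangle)$ for $\alpha\in\F_q((1/u))$. Fix also a prime $\ell\ne p$ and an embedding $\Ql\hookrightarrow\mathbb C$.

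\subsubsection{Short sums of trace functions}

Let $g\in\F_q[u]$ be squarefree. For each prime $\pi\mid g$ let $\cF_\pi$ be a constructible $\Ql$-sheaf on $\A^1_{\F_q[u]/(\pi)}$ with trace function $t_\pi$, and put $t(f)=\prod_{\pi\mid g}t_\pi(f\bmod\pi)$. We impose three conditions on each $\cF_\pi$.
\begin{itemize}
\item[(A1)] It is mixed of nonpositive weights.
\item[(A2)] It has no finitely supported sections.
\item[(A3)] Its geometric monodromy representation has no composition factor $\Lp(ax^2+bx)$ with $a,b\in\overline{\F_q}$.
\end{itemize}
For sheaves with slopes at most $1$ at infinity, these are the remaining assumptions of \cite{SS25}.

For a sheaf $\cF$ on $\A^1$ satisfying (A2), let $\rk(\cF)$ be its generic rank and let
\[
\cond(\cF)=\sum_{x\in\overline{\F_q}}\big(\rk(\cF)-\dim\cF_x+\Sw_x\cF\big)+\sum_\sigma\max\{\sigma-1,0\},
\]
where $\sigma$ runs over the slopes at infinity with multiplicity. This is the generic rank of the Fourier transform of $\cF$. From now on, slopes are taken at infinity unless we say otherwise. Put
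\[
r(t)=\max_\pi\rk(\cF_\pi),\qquad c(t)=\max_\pi\cond(\cF_\pi),\qquad C=2r(t)+c(t).
\]

\begin{defi}
A rational number $\sigma>1$ with $\sigma\neq2$ is a \emph{steep slope} of $\cF$ if it is a slope of $\cF\otimes\Lp(cx^2)$ for some $c\in\overline{\F_q}$. Writing $\sigma=(a+b)/a$ in lowest terms, we put
\[
\nu(\sigma)=\min\{i+j:\ (i,j)\in\Z_{\ge0}^2\setminus\{(0,0)\},\ aj\equiv bi\bmod p\}.
\]
\end{defi}

If $p\ge(a+b)^2$ then $\nu(\sigma)$ is just the numerator $a+b$, since for $i+j<a+b$ the congruence would force $aj=bi$. Every steep slope of $\cF_\pi$ has numerator at most $C$. Indeed, its multiplicity is divisible by $a$ by the Hasse--Arf theorem, so $a\le r(t)$. If $\sigma<2$ then $b<a$, and if $\sigma>2$ then $\sigma$ is a slope of $\cF_\pi$ itself, so $b\le c(t)$.

Let $\nu$ be the least value of $\nu(\sigma)$, and $\mu$ the least denominator of $\sigma$, as $\sigma$ runs over the steep slopes of all the $\cF_\pi$. If there are none, put $\nu=\mu=\infty$.

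\begin{thm}\label{Main}
Assume \textup{(A1)--(A3)}. For $X=q^n$ with $1\le n\le\deg g$, every $h\in\F_q[u]$, and all $\alpha,\beta\in\F_q((1/u))$, we have
\[
\Big|\sum_{\substack{f\in\F_q[u]\\|f-h|<X}}t(f)\,e(\alpha f^2+\beta f)\Big|\le\sqrt q\,X^{\frac12}|g|^{\log_qC}\cdot\min\Big\{|g|^{\frac1{2\nu}},\ X^{\frac1{2\mu}}|g|^{\frac C{2p}}\Big\}.
\]
\end{thm}

A sheaf with slopes at most $1$ has no steep slopes. The minimum is then $1$, and we recover \eqref{SSbound} with the same constants, now with an arbitrary quadratic phase in the sum. The same bound holds for many sheaves of slope $2$. An example is the pullback of the Kloosterman sheaf of rank $2$ by a quartic polynomial $F$, whose local monodromy at infinity is $\Lp(2\sqrt F)\oplus\Lp(-2\sqrt F)$ up to tame characters.

The numerator of a steep slope is at least $3$, so we get bounds that need little or no information about the slopes.

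\begin{cor}\label{Weyl}
Assume \textup{(A1)--(A3)}, and let $S$ be the sum in Theorem \ref{Main}.
\begin{enumerate}
\item If $p\ge C^2$, then $|S|\le\sqrt q\,X^{\frac12}|g|^{\frac16+\log_qC}$.
\item If no slope of any $\cF_\pi$ is an integer exceeding $2$, then $|S|\le\sqrt q\,X^{\frac34}|g|^{\frac C{2p}+\log_qC}$.
\end{enumerate}
\end{cor}

Thus, for $p$ and $q$ large, every trace function satisfying (A1)--(A3) cancels over intervals of length $|g|^{1/3+\epsilon}$, and under the hypothesis of (2) over intervals of length $|g|^\epsilon$.

One might hope that polynomial phases are the only obstruction to \eqref{SSbound}. This is false, and the loss in Theorem \ref{Main} is real.

\begin{prop}\label{Sharp}
Let $N\ge3$ and $p\ge N^2$, and let $g$ be a prime polynomial of degree divisible by $N$. The Airy sum
\[
t(f)=-|g|^{-1/2}\sum_{y\bmod g}e\Big(\frac{y^N+fy}{g}\Big)
\]
is the trace function of a geometrically irreducible sheaf of rank $N-1$ satisfying \textup{(A1)--(A3)}, with $\nu=N$, $\mu=N-1$ and $C=2N-1$. For $X=|g|^{1-1/N}$ we have
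\[
\Big|\sum_{|f|<X}t(f)\Big|=X^{\frac12}|g|^{\frac1{2\nu}}=X^{\frac12+\frac1{2\mu}}.
\]
\end{prop}

So none of the exponents $\frac1{2\nu}$, $\frac1{2\mu}$, $\frac16$, $\frac34$ can be lowered.

\subsubsection{Applications}

Theorem \ref{Main} is the base of an induction on the degree of the phase.

\begin{thm}\label{Poly}
Assume \textup{(A1)--(A3)} and that there are no steep slopes. Let $P\in\F_q((1/u))[T]$ have degree $d$, where $2\le d<p$. For $X$ and $h$ as in Theorem \ref{Main},
\[
\Big|\sum_{|f-h|<X}t(f)\,e(P(f))\Big|\le3\sqrt q\,X^{1-\frac1{2(d-1)}+\frac{d-2}{2p}+\log_q(d+1)}|g|^{\log_qC}.
\]
\end{thm}

No Diophantine condition is imposed on $P$, and for large $p$ the saving in the exponent is of order $1/d$.

For example, let $t(f)=\chi(f)e(b\overline f/g)$, supported on $f$ coprime to $g$, and suppose that for each $\pi\mid g$ either $\pi\nmid b$ or the $\pi$-component of the Dirichlet character $\chi$ is nontrivial. The sheaves have rank $1$ and conductor at most $2$, are ramified at $0$, and are tame at infinity. So Theorems \ref{Main} and \ref{Poly} apply with $C\le4$ and no steep slopes. For large $q$ and squarefree moduli, this gives Hypothesis $R^*$ over $\F_q[u]$ with a quadratic phase in place of the linear one.

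Our exponents are optimal in terms of $\nu$ and $\mu$, but presumably not for every individual sheaf. The sheaves in Proposition \ref{Sharp} are lisse on $\A^1$. We expect nearly square-root cancellation, at least in large characteristic, whenever every composition factor is ramified at a finite point. We do not prove this when there are steep slopes, even for $\chi(f)e(f^3/g)$. Nor do we know whether the hypothesis of Corollary \ref{Weyl}(2) can be replaced by the absence of polynomial phases among the composition factors.

\subsubsection{Strategy of the proof of Theorem \ref{Main}}

As in \cite{SS25}, we prove that compactly supported cohomology vanishes in high degrees. There the interval is moved to a generic position, where the Fourier transform gives the vanishing, and the slope condition ensures that the motion changes nothing near infinity. With larger slopes this last step fails.

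We therefore split the problem. By Artin's theorem, the high-degree cohomology comes from a complex on the hyperplane at infinity. After a generic quadratic twist and a Fourier transform at each root of $g$, a Wronskian identity shows that this complex is supported on finitely many \emph{disjoint} linear spaces, each of which is again a space of polynomials of bounded degree. We choose a different deformation for each of these spaces. It may disturb all the others, but disjointness makes this harmless. On the chosen space, vanishing cycles arise only from steep slopes $(a+b)/a$, and only at polynomials $s$ for which $s^b$ agrees at the roots of $g$, up to fixed constants, with the $a$th power of a polynomial of small degree. We bound the dimension of this locus by logarithmic differentiation, extending the argument that Sawin \cite{Saw} used for Weyl sums.

\section{Small Translations of Sheaves on $\A^1$}

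In this section and the next we work over $k=\overline{\F_q}$ and ignore Tate twists. We write $\cE(z)$ for the pullback of a sheaf $\cE$ along a function $z$.

\subsection{Branches}

Let $\Lambda$ be a sufficiently large finite field of characteristic $\ell$. Let $k\{y\}$ be the henselization of $k[y]$ at $0$. Its elements can be evaluated on the maximal ideal of any henselian local $k$-algebra. Over such an algebra, $\Lp(\vartheta)$ depends only on the residue of $\vartheta$. Passing to the perfection does not affect \'etale sheaves, so we extract $p$-power roots freely.

The following lemma is a form of the theory of the refined Swan conductor \cite{AS}. We give a direct proof, based on the same computation with ramification groups as in \cite[Section 2]{SS25}.

\begin{lem}\label{Swan}
Let $\cV$ be an absolutely irreducible $\Lambda$-representation of the absolute Galois group of $k\{y\}[1/y]$, whose image is a nontrivial $p$-group. Its slope $s$ lies in $\Z[1/p]$, and there is $c\in k^\times$ with the following property. Let $(R,\mathfrak m)$ be a henselian local domain containing $k$, let $0\ne y_1\in\mathfrak m$ and $\vartheta\in R$, and put $y_2=y_1(1+\vartheta y_1^s)$. Then on $\Spec R[1/y_1]$ we have
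\[
\cV(y_2)\cong\cV(y_1)\otimes\Lp(c\vartheta).
\]
\end{lem}

\begin{proof}
Let $G$ be the image, and $k\{w\}$ the valuation ring of the corresponding extension. Normalize $w$ so that $y=Y(w)=w^{|G|}(1+O(w))$. Each $\gamma\in G$ is given by a series $\gamma(w)=w+O(w^2)$. Let $G_l$ be the last nontrivial ramification group in the lower numbering. By \cite[Chapter IV]{Ser}, we have $|G|s=\sum_{i=1}^l|G_i|$, the group $G_l$ is central in $G=G_1$, and writing $\gamma(w)=w+\epsilon_\gamma w^{l+1}+\cdots$ embeds $G_l$ in $k$. As $G_l$ acts on $\cV$ by a faithful character, it has order $p$. Hence
\[
A(\tau)=\prod_{\gamma\in G_l}(\tau-\epsilon_\gamma)=\tau^p-\epsilon^{p-1}\tau
\]
for some $\epsilon\in k^\times$.

The difference $Y(w')-Y(w)$ is a unit times $\prod_{\gamma\in G}(w'-\gamma(w))$. For $w'=w+\tau w^{l+1}$, this product has order $\sum_{i=0}^l|G_i|=|G|(1+s)$ in $w$, and its leading coefficient is a nonzero constant times $A(\tau)$. Therefore
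\begin{equation}\label{Yexp}
Y(w+\tau w^{l+1})=Y(w)\big(1+w^{|G|s}E(w,\tau)\big),\qquad E(0,\tau)=c_0A(\tau),\quad c_0\in k^\times.
\end{equation}

Let $R'$ be the perfection of $R^{\mathrm{sh}}\otimes_{k\{y\}}k\{w\}$, where $y\mapsto y_1$. This is a strictly henselian local ring, with maximal ideal $\mathfrak m'$ say, in which $w$ is not a zero divisor. It carries an action of $G\times H$, where $H$ is the absolute Galois group of $R/\mathfrak m$. By \eqref{Yexp} and Hensel's lemma, for each root $\bar\tau\in R'/\mathfrak m'$ of $c_0A(\tau)=\bar\vartheta$, the equation $Y(w_2)=y_2$ has exactly one solution $w_2=w+\tau w^{l+1}$ with $\tau\equiv\bar\tau \bmod \mathfrak m'$. Fix $\bar\tau$ and this solution.

Let $\gamma\in G$. The image of $w_2$ under the automorphism $\gamma$ of $R'$, and the value $\gamma(w_2)$ of the series $\gamma$, both solve $Y(\cdot)=y_2$. Both have the form $\gamma(w)+\tau'\gamma(w)^{l+1}$ with $\tau'\equiv\bar\tau$. By uniqueness they are equal. Likewise $\delta\in H$ sends $w_2$ to $\gamma_\delta(w_2)$, where $\gamma_\delta\in G_l$ is defined by $\epsilon_{\gamma_\delta}=\delta\bar\tau-\bar\tau$. So $w\mapsto w_2$ defines a map $k\{w\}\to R'$ lying over $y\mapsto y_2$, and it is equivariant for the homomorphism $(\gamma,\delta)\mapsto\gamma\gamma_\delta$. Thus $\cV(y_2)$ is the twist of $\cV(y_1)$ by the character of $H$ giving the action of $\gamma_\delta$ on $\cV$. By the shape of $A$, this character is $\Lp(c\vartheta)$ for some $c\ne0$ depending only on $\cV$.
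\end{proof}

Let $\cE$ be a $\Ql$-sheaf on $\A^1$, with coordinate $z$. Choose a torsion-free integral model of $\cE$ and reduce it to a $\Lambda$-sheaf; this does not change the slopes \cite[Chapter 1]{Katz88}. For a suitable $e$ prime to $p$, the pullback of its local monodromy at infinity along $z=y^{-e}$ has image a $p$-group. This pullback is a direct sum of absolutely irreducible representations, which we call the \emph{branches} of $\cE$. If a branch $\cV$ has slope $s$ in $y$, we put $\sigma(\cV)=s/e$. These numbers are the slopes of $\cE$.

By Lemma \ref{Swan}, each branch has a constant $\rho(\cV)\in k^\times$ such that
\begin{equation}\label{Shift}
\cV(z+\varepsilon)\cong\cV(z)\otimes\Lp\big(\rho(\cV)\,\varepsilon z^{\sigma(\cV)-1}\big)
\qquad\text{whenever}\quad \frac1z,\ \frac\varepsilon z\in\mathfrak m,\quad\varepsilon z^{\sigma(\cV)-1}\in R.
\end{equation}
Here a root $y_1=z^{-1/e}\in R$ is given, and for $z+\varepsilon$ we use the root $y_2=y_1(1+\varepsilon/z)^{-1/e}$. For a trivial branch, \eqref{Shift} holds with $\rho(\cV)=1$.

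\begin{lem}\label{SlopeTwo}
If $\sigma(\cV)=2$, then $\cV'=\cV\otimes\Lp(-\rho(\cV)z^2/2)$ has $\sigma(\cV')<2$.
\end{lem}

\begin{proof}
Certainly $\sigma(\cV')\le2$. Apply \eqref{Shift} to $\cV$, with $R$ the henselization of $k(\tau)[y]$ at $y=0$ and with $\varepsilon=\tau/z$. We get $\cV'(z+\varepsilon)\cong\cV'(z)$. If $\sigma(\cV')=2$, then \eqref{Shift} for $\cV'$ gives $\cV'(z)\cong\cV'(z)\otimes\Lp(\rho(\cV')\tau)$. This is impossible, since $\cV'(z)$ becomes trivial over a totally ramified extension and $\Lp(\rho(\cV')\tau)$ does not.
\end{proof}

\subsection{Stalks at infinity}\label{Stalks}

Let $U$ be a vector space over $k$, let $\jmath\colon U\to\overline U$ be its projective completion, and let $\imath\colon\PP(U)\to\overline U$ be the hyperplane at infinity. Take a polynomial $P$ and linear forms $z_1,\dots,z_m$ on $U$, sheaves $\cE_1,\dots,\cE_m$ on $\A^1$, and $h\in k^m$. On $U\times\A^1$, with second coordinate $\theta$, put
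\begin{equation}\label{Family}
K=\Lp(P)\otimes\bigotimes_{i=1}^m\cE_i(z_i+\theta h_i).
\end{equation}
Let $K_0$ be its restriction to $\theta=0$. Let $\Psi$ be the complex on $\overline U$ of nearby cycles at $\theta=0$ of the extension by zero of $K$, and put
\[
\cB=\imath^*R\jmath_*K_0,\qquad\Phi=\imath^*\Psi.
\]
After a shift by $\dim U$, both $\cB$ and $\Phi$ are semiperverse \cite[4.1.1, 4.4.2]{BBD}. By \cite[4.2.4]{BBD}, if $\mathcal N$ is a direct summand of either of them, then
\begin{equation}\label{Degree}
H^j(\PP(U),\mathcal N)=0\qquad\text{for }j>\dim U+\dim\operatorname{supp}\mathcal N.
\end{equation}

Fix $0\ne v\in U$ and put $S=S(v)=\{i:z_i(v)=0\}$. To study the stalks at $[v]$, take a sufficiently divisible integer $M$ and use the chart
\[
\mathcal Y=\A^1\times(U\setminus\{0\})\times\A^1\longrightarrow\overline U\times\A^1,\qquad(\lambda^{1/M},x,\theta)\longmapsto(x/\lambda,\theta),
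\]
at the point $o=(0,v,0)$. On the complement of $\lambda=0$ in an \'etale neighborhood of $o$, the reduction of $K$ to a $\Lambda$-sheaf is a direct sum $\bigoplus_\bV K_\bV$. Here $\bV=(\cV_i)_{i\notin S}$ runs over tuples of branches of the $\cE_i$, and $K_\bV$ is obtained from \eqref{Family} by replacing $\cE_i$ with $\cV_i$ for $i\notin S$. Let $\cB_\bV$ and $\Phi_\bV$ be the stalks at $o$ of the complexes formed from $K_\bV$ in the way that $\cB$ and $\Phi$ are formed from $K$.

If all the $\cB_\bV$ vanish then $\cB_{[v]}=0$, and likewise for $\Phi$. Indeed, by Nakayama's lemma the $\ell$-adic stalk at $o$ vanishes. The chart is the composite of a smooth map with the finite map adjoining $\lambda^{1/M}$, the point $o$ is alone in its fiber under the latter, and a $\Ql$-sheaf is a direct summand of the pushforward of its pullback along that map.

Fix $\bV$ and write $\sigma_i=\sigma(\cV_i)$ and $\rho_i=\rho(\cV_i)$. Fractional powers of $z_i(v)$ are determined by the roots chosen in the decomposition. The next lemma is a geometric form of the principle of nonstationary phase.

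\begin{lem}\label{Nonstationary}
Let $\sigma>0$ satisfy $M\sigma\in\Z$ and $\sigma\ge\sigma_i$ for all $i\notin S$. Let $w\in U$ satisfy $z_i(w)=0$ for all $i\in S$. Assume one of the following.
\begin{enumerate}
\item The number $\sigma$ is an integer and $\deg P\le\sigma$. In this case put $c_P=\partial_wP_\sigma(v)$, where $P_\sigma$ is the homogeneous part of degree $\sigma$.
\item The polynomial $P$ is invariant under translation by $kw$. In this case put $c_P=0$.
\end{enumerate}
Then $\cB_\bV=\Phi_\bV=0$, unless
\begin{equation}\label{Critical}
c_P+\sum_{i\notin S,\ \sigma_i=\sigma}\rho_i\,z_i(v)^{\sigma-1}z_i(w)=0.
\end{equation}
\end{lem}

\begin{proof}
Let $c$ be the left side of \eqref{Critical}. Consider the projection $\mathrm{pr}\colon\mathcal Y\times\A^1\to\mathcal Y$ and the map
\[
\mathrm{sh}\colon\mathcal Y\times\A^1\to\mathcal Y,\qquad(\lambda^{1/M},x,\theta,\tau)\mapsto(\lambda^{1/M},x+\tau\lambda^\sigma w,\theta).
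\]
Both are smooth, preserve $\lambda$ and $\theta$, and send $\{o\}\times\A^1$ to $o$. Let $R$ be the henselian local ring of $\mathcal Y\times\A^1$ at the generic point of $\{o\}\times\A^1$. Its residue field is $k(\tau)$.

The map $\mathrm{sh}$ adds $\varepsilon_i=\tau\lambda^{\sigma-1}z_i(w)$ to $z_i$. It therefore leaves the factors with $i\in S$ unchanged. It adds to $P$ an element of $R$ with residue $c_P\tau$. For $i\notin S$, the element $\varepsilon_i(z_i+\theta h_i)^{\sigma_i-1}$ is integral, with residue $\tau z_i(v)^{\sigma-1}z_i(w)$ if $\sigma_i=\sigma$ and residue $0$ otherwise. So \eqref{Shift} gives
\[
\mathrm{sh}^*K_\bV\cong\mathrm{pr}^*K_\bV\otimes\Lp(c\tau)\qquad\text{on }\Spec R[1/\lambda].
\]
Direct images and nearby cycles commute with smooth pullback and with tensoring by a lisse sheaf. Hence, if $N$ is a cohomology group of $\cB_\bV$ or $\Phi_\bV$, the constant sheaf $N$ on $\Spec k(\tau)$ is isomorphic to $N\otimes\Lp(c\tau)$. For $c\ne0$ this forces $N=0$.
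\end{proof}

When all the branches have slope at most $1$, we use the translation-invariance argument of \cite{SS25}.

\begin{lem}\label{Invariant}
Suppose that $\sigma_i\le1$ for all $i\notin S$. Suppose also that there is $w\in U$ with $z_i(w)=h_i$ for all $i\in S$, such that $P$ is invariant under translation by $kw$. Then $\Phi_\bV=0$.
\end{lem}

\begin{proof}
The automorphism $x\mapsto x-\lambda\theta w$ of $\mathcal Y$ fixes $o$, $\lambda$ and $\theta$. It transforms $K_\bV$ into
\[
\Lp(P)\otimes\bigotimes_{i\in S}\cE_i(z_i)\otimes\bigotimes_{i\notin S}\cV_i\big(z_i+\theta(h_i-z_i(w))\big).
\]
Since $\theta z_i^{\sigma_i-1}$ vanishes at $o$, this sheaf is by \eqref{Shift} isomorphic near $o$ to the pullback of its restriction to $\theta=0$. A constant family is locally acyclic \cite[Th.\ finitude, 2.16]{SGA}. So $\Phi_\bV$ is the stalk at $o$ of the extension by zero, which is $0$.
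\end{proof}

\subsection{Quadratic twists and the Fourier transform}

Let $\FT$ be the Fourier transform, normalized to preserve perversity. For $\sigma>1$ put $\sigma^*=\sigma/(\sigma-1)$; this exchanges $(a+b)/a$ and $(a+b)/b$. We use two consequences of Laumon's stationary phase formula \cite[2.3.3.1, 2.4.3]{Lau}, \cite[Section 7.4]{Katz90}. For a perverse sheaf $A$ on $\A^1$:
\begin{itemize}
\item $\FT A$ has a slope at most $1$ if and only if $A$ is not lisse on $\A^1$;
\item a number $\sigma>1$ is a slope of $\FT A$ if and only if $\sigma^*$ is a slope of $A$.
\end{itemize}

For $c\in k$, let $T_c$ denote tensoring with $\Lp(cx^2/2)$. For a sheaf $\cF$ on $\A^1$, put
\[
\Delta(\cF)=\{\infty\}\cup\{c\in k:T_c\cF\text{ has a slope less than }2\}.
\]
This set is finite, because each irreducible constituent of the local monodromy accounts for at most one $c$.

\begin{lem}\label{Frame}
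Let $\cF$ satisfy \textup{(A2)} and \textup{(A3)}, and let $\kappa\in k\setminus\Delta(\cF)$. Then $\FT(T_\kappa\cF[1])=\cE[1]$ for a lisse sheaf $\cE$ on $\A^1$ with slopes at most $2$. Moreover, the following hold for every $c\in k$.
\begin{enumerate}
\item The complex $\FT(T_c\cE[1])$ is concentrated in degree $-1$.
\item If $T_c\cE$ has a slope less than $2$, then $\kappa-1/c\in\Delta(\cF)$, where $\kappa-1/0=\infty$.
\item Let $\sigma\in(1,2)$ be a slope of $T_c\cE$. If $c\ne0$ then $\sigma$ is a steep slope of $\cF$, and if $c=0$ then $\sigma^*$ is.
\end{enumerate}
\end{lem}

\begin{proof}
The complex $A=\cF[1]$ is perverse, and no quotient of it is a skyscraper or of the form $\Lp(ax^2+bx)[1]$. These simple objects are permuted by $\FT$ and by the $T_c$. So anything obtained from $A$ by these functors has no skyscraper quotient, and is concentrated in degree $-1$. This proves (1).

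Put $A_d=\FT(T_dA)$ for $d\in k$, and $A_\infty=A$. Call a perverse sheaf \emph{mild} if it is lisse with slopes at most $2$. By stationary phase and Fourier inversion, a perverse sheaf has no slope less than $2$ exactly when its Fourier transform is mild. Hence $A_d$ is mild for $d\notin\Delta(\cF)$, and in particular $\cE[1]=A_\kappa$ is mild.

For $c\ne0$, completing the square in $cz^2/2+z(x+y)$ gives the familiar relation from the Weil representation
\[
\FT(T_cA_\kappa)(y)\cong\Lp(-y^2/2c)\otimes A_{\kappa-1/c}(-y/c).
\]
For $c=0$, inversion gives $\FT(A_\kappa)(y)\cong(T_\kappa A_\infty)(-y)$. Quadratic twists and dilations affect neither mildness nor the slopes exceeding $2$. This proves (2). In the situation of (3), it shows that $\sigma^*>2$ is a slope of $A_{\kappa-1/c}$. For $c=0$ this is the claim, and for $c\neq0$ it means that $\sigma$ is a slope of $T_{\kappa-1/c}\cF$.
\end{proof}

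\section{Vanishing of Cohomology}

Let $x_1,\dots,x_m\in k$ be distinct, put $g=\prod_i(u-x_i)$, and let $1\le n\le m$. Write $V_n$ for the affine space of polynomials in $u$ of degree less than $n$. For $\alpha\in k((1/u))$, let $[\alpha]$ be its polynomial part. Note that $\langle f/(u-x)\rangle=f(x)$ for every polynomial $f$.

\begin{thm}\label{Vanishing}
Let $\cF_1,\dots,\cF_m$ be sheaves on $\A^1$ satisfying \textup{(A2)} and \textup{(A3)}. Define $\nu$ and $\mu$ from their steep slopes as before, let $N$ be the largest numerator of a steep slope, and put
\[
D_0=\min\Big\{\frac m\nu,\ \frac n\mu+\frac{Nm}p\Big\},
\]
with $D_0=0$ if there are no steep slopes. For all $\alpha,\beta\in k((1/u))$, the sheaf
\[
\cF=\Lp\big(\langle\tfrac12\alpha f^2+\beta f\rangle\big)\otimes\bigotimes_{i=1}^m\cF_i(f(x_i))
\]
satisfies $H^j_c(V_n,\cF)=0$ for $j>n+1+D_0$.
\end{thm}

The proof occupies this section. As $n\le m$, the form $\langle\beta f\rangle$ is a linear combination of the $f(x_i)$. We absorb it into the $\cF_i$, which affects neither (A2), (A3) nor the steep slopes. So we assume $\beta=0$. Put $\Delta_i=\Delta(\cF_i)$.

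\subsection{Blocks}

Consider the vector space
\[
L=\{(f,\omega)\in k[u]\times g^{-1}k[u]:\ \deg f<n,\ \deg(\alpha f+\omega)<-n\}.
\]
For $v=(f,\omega)$, let $\xi_i$ be the residue of $\omega$ at $x_i$, and put $v_i=(f(x_i),\xi_i)\in k^2$. If $v\in L$ then $\omega=\sum_i\xi_i/(u-x_i)-[\alpha f]$. This identifies $L$ with the space of $(f,\xi)\in V_n\times k^m$ such that
\begin{equation}\label{Lequation}
\langle\alpha ff'\rangle+\sum_i\xi_if'(x_i)=0\qquad\text{for all }f'\in V_n.
\end{equation}
In particular $\dim L=m$, and $v$ is determined by the $v_i$.

For $v=(f,\omega)$ and $v'=(f',\omega')$ in $L$, the function
\[
f\omega'-f'\omega=f(\alpha f'+\omega')-f'(\alpha f+\omega)
\]
has degree at most $-2$, as in the classical proof of the uniqueness of Pad\'e approximants. Consequently
\begin{equation}\label{Wronskian}
f\omega'-f'\omega=\sum_i\frac{\det(v_i,v_i')}{u-x_i},\qquad\sum_i\det(v_i,v_i')=0.
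\end{equation}

A \emph{block} is a nonzero intersection of $L$ with a line of the $k(u)$-vector space $k(u)^2$. Distinct blocks meet only in $0$. For $d\in k$ let $\Gamma_d\subset k^2$ be the line $\{(x,\xi):\xi+dx=0\}$, and let $\Gamma_\infty=\{(0,\xi)\}$. Call a nonzero $v\in L$ \emph{special} if $v_i\in\bigcup_{d\in\Delta_i}\Gamma_d$ for every $i$. Let $\cZ$ be the set of blocks containing a special vector.

\begin{lem}\label{Blocks}
The set $\cZ$ is finite. A block $Z$ of dimension $D$ has the form $\{sv^Z:s\in V_D\}$, where $v^Z_i\ne0$ for all $i$. Either $D\le n$, or $f=0$ on $Z$ and $D=m-n$.
\end{lem}

\begin{proof}
Fix $(d_i)\in\prod_i\Delta_i$. By \eqref{Wronskian}, the vectors with $v_i\in\Gamma_{d_i}$ for all $i$ are proportional over $k(u)$, so they lie in one block. Hence $\cZ$ is finite.

The line defining $Z$ meets $k[u]\times g^{-1}k[u]$ in a free $k[u]$-module of rank one. Let $v^Z$ be a generator. If $v_i^Z=0$ then $v^Z/(u-x_i)$ lies in this module, which is absurd. The conditions for $sv^Z$ to lie in $L$ amount to an upper bound on $\deg s$. If the first component of $v^Z$ is nonzero, they force $\deg s<n$. Otherwise we can take $v^Z=(0,1/g)$, and they say that $\deg s<m-n$.
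\end{proof}

\begin{lem}\label{Kappa}
There is $\kappa\in k^m$ with the following properties.
\begin{enumerate}
\item For all $i$ and all $Z\in\cZ$, we have $\kappa_i\notin\Delta_i$ and $v_i^Z\notin\Gamma_{\kappa_i}$.
\item Let $S\subseteq\{1,\dots,m\}$ and $v\in L$. If $v_i\in\Gamma_{\kappa_i}$ for $i\in S$, and $v_i\in\bigcup_{d\in\Delta_i}\Gamma_d$ for $i\notin S$, then $v_i=0$ for $i\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
Property (1) excludes finitely many values of each $\kappa_i$. For (2), fix one of the finitely many choices of $S$ and of $d_i\in\Delta_i$ for $i\notin S$. Let $J\subseteq(k^2)^S$ be the image of $\{v\in L:v_i\in\Gamma_{d_i}\text{ for }i\notin S\}$. By \eqref{Wronskian}, $J$ is isotropic for the form $\sum_{i\in S}\det(v_i,v_i')$. The condition $J\cap\prod_{i\in S}\Gamma_{\kappa_i}=0$ is open on $(\PP^1)^S$, so it suffices to find one point where it holds.

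Let $J_1\subseteq k^S$ be the projection of $J$ to the first coordinates, and choose $I\subseteq S$ such that $J_1\to k^I$ is bijective. Take $\kappa_i=\infty$ for $i\in I$ and $\kappa_i=0$ for $i\in S\setminus I$. A vector in the intersection then has all its first coordinates zero. Its second coordinates are supported on $I$ and, by isotropy, annihilate $J_1$. So they vanish too.
\end{proof}

\subsection{A change of variables}

Fix $\kappa$ as in Lemma \ref{Kappa}, and let $\cE_i$ be the lisse sheaf attached to $\cF_i$ and $\kappa_i$ by Lemma \ref{Frame}. Define linear forms on $L$ by
\[
z_i=-\xi_i-\kappa_if(x_i).
\]
Thus $z_i(v)=0$ if and only if $v_i\in\Gamma_{\kappa_i}$. By Lemma \ref{Kappa}(2) with $S=\{1,\dots,m\}$, the $z_i$ are coordinates on $L$.

Fourier inversion and the K\"unneth formula give
\[
R\Gamma_c(V_n,\cF)\cong R\Gamma_c\Big(V_n\times\A^m,\ \Lp(\widetilde Q)\otimes\bigotimes_i\cE_i(z_i)\Big)[m],
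\]
where
\[
\widetilde Q(f,z)=\tfrac12\langle\alpha f^2\rangle-\sum_i\big(\tfrac12\kappa_if(x_i)^2+z_if(x_i)\big).
\]
By \eqref{Lequation}, the critical points of $\widetilde Q(\cdot,z)$ correspond to the points of $L$ with coordinates $z$. There is exactly one, so $\widetilde Q$ is nondegenerate in $f$. Its critical value $Q(z)$ is a quadratic form on $L$, and $\partial Q/\partial z_i=-f(x_i)$. Completing the square in $f$, we obtain
\begin{equation}\label{Model}
H_c^{n+j}(V_n,\cF)\cong H_c^{m+j}(L,K_0),\qquad K_0=\Lp(Q)\otimes\bigotimes_i\cE_i(z_i).
\end{equation}
From the formula for $\partial Q/\partial z_i$ we also get, for every $c\in k$,
\begin{equation}\label{Direction}
\frac{\partial Q}{\partial z_i}(v)=c\,z_i(v)\quad\Longleftrightarrow\quad v_i\in\Gamma_{\kappa_i-1/c}.
\end{equation}

For $c,h\in k^m$, put $Q_c=Q-\frac12\sum_ic_iz_i^2$ and consider the lisse sheaf
\[
K^{c,h}=\Lp(Q_c)\otimes\bigotimes_i(T_{c_i}\cE_i)(z_i+\theta h_i)
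\]
on $L\times\A^1$. It has the form \eqref{Family}, and its restriction to $\theta=0$ is $K_0$ for all $c$ and $h$. Section \ref{Stalks} attaches to it complexes $\cB$, $\Psi^{c,h}$ and $\Phi^{c,h}$, the first of which is independent of $c$ and $h$. The generic member of the family is handled as in \cite{SS25}.

\begin{lem}\label{Generic}
For every $c\in k^m$ there is $h\in k^m$ such that $H^j(\overline L,\Psi^{c,h})=0$ for $j>m$.
\end{lem}

\begin{proof}
Let $G$ be the additive convolution, with compact supports, of the perverse sheaves $\Lp(Q_c)[m]$ and $(\boxtimes_iT_{c_i}\cE_i)[m]$ on $\A^m$. By \cite[1.2.2.7]{Lau} and Lemma \ref{Frame}(1), $\FT G$ is the tensor product of the perverse sheaf $\FT(\Lp(Q_c)[m])$ with a sheaf in degree $0$. So $\FT G$ is semiperverse, and hence so is $G$. On a dense open set, the stalks of $G$ therefore lie in degrees at most $-m$. Take $h$ in this set.

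Since $Q_c$ is even, the stalk of $G$ at $\theta h$ is $R\Gamma_c(L,K^{c,h}_\theta)[2m]$. Thus $H_c^j(L,K_\theta^{c,h})=0$ for generic $\theta$ and $j>m$. By proper base change, this group is $H^j(\overline L,\Psi^{c,h})$.
\end{proof}

\begin{lem}\label{Support}
For all $c$ and $h$, the complexes $\cB$ and $\Phi^{c,h}$ are supported on $\bigsqcup_{Z\in\cZ}\PP(Z)$.
\end{lem}

\begin{proof}
Suppose that one of them has a nonzero stalk at $[v]$. Then $\cB_\bV$ or $\Phi_\bV$ is nonzero for some tuple $\bV$ of branches of the $T_{c_i}\cE_i$. All the $\sigma_i$ are at most $2$. For $i\notin S(v)$, put $\rho_i'=\rho_i$ if $\sigma_i=2$ and $\rho_i'=0$ otherwise. Lemma \ref{Nonstationary}(1), with $\sigma=2$ and $w$ the $i$th coordinate vector, gives
\begin{equation}\label{LevelTwo}
\frac{\partial Q}{\partial z_i}(v)=(c_i-\rho_i')\,z_i(v),\qquad i\notin S(v).
\end{equation}
By Lemma \ref{SlopeTwo}, the sheaf $T_{c_i-\rho_i'}\cE_i$ has a slope less than $2$. So Lemma \ref{Frame}(2) and \eqref{Direction} show that $v_i\in\bigcup_{d\in\Delta_i}\Gamma_d$ for $i\notin S(v)$. For $i\in S(v)$ we have $v_i\in\Gamma_{\kappa_i}$, and hence $v_i=0$ by Lemma \ref{Kappa}(2). Thus $v$ is special.
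\end{proof}

\subsection{Vanishing cycles on one block}

The following estimate generalizes the tangent space calculation of \cite{Saw}.

\begin{lem}\label{Dimension}
Let $a,b$ be coprime positive integers, let $1\le D\le m$, and let $C_1,\dots,C_m\subset k$ be finite. Let $W\subseteq\PP(V_D)$ be the constructible set of those $[s]$ for which there is a nonzero $\tilde s\in V_{m-D}$ with
\[
\tilde s(x_i)^a\in C_i\cdot s(x_i)^b\qquad\text{whenever }s(x_i)\ne0.
\]
Then
\[
\dim W\le\frac m{\nu((a+b)/a)},\qquad\dim W\le\min\Big\{\frac Da,\frac{m-D}b\Big\}+\frac{(a+b)m}p.
\]
\end{lem}

\begin{proof}
Both bounds are trivial if $p\mid a$, so assume $p\nmid a$. Let $s$ be the monic polynomial at the generic point of a component of $W$ of maximal dimension, and let $F$ be the field generated over $k$ by the roots of $s$. It has transcendence degree $\dim W$, so the $k$-derivations of $F$ form a space of dimension at least $\dim W$. A derivation is determined by its values on the roots. Hence at least $\dim W$ distinct roots $y$ of $s$ are \emph{moving}, meaning that $\delta y\ne0$ for some derivation $\delta$.

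Choose $\tilde s$ over $\overline F$. It is determined by its values at the $x_i$ with $s(x_i)\ne0$, of which there are more than $m-D$, and these values are $a$th roots of elements of $F$. So $\tilde s$ is defined over a separable extension of $F$, to which every $\delta$ extends. Apply $\delta$ to polynomials coefficientwise, and consider
\[
a\,s\,\delta\tilde s-b\,\tilde s\,\delta s.
\]
This polynomial vanishes at every $x_i$. Indeed, if $s(x_i)=0$ then $(\delta s)(x_i)=0$, and similarly for $\tilde s$. If neither value is zero, we take the logarithmic derivative of $\tilde s(x_i)^a/s(x_i)^b\in k^\times$. As the polynomial has degree at most $m-2$, it is zero. Thus $a\,\delta\tilde s/\tilde s=b\,\delta s/s$.

Let $y$ be a moving root, of multiplicity $i\ge1$ in $s$ and $j\ge0$ in $\tilde s$. Comparing residues at $y$ gives $(aj-bi)\delta y=0$, so $aj\equiv bi\bmod p$. The sum of $i+j$ over all the roots is less than $m$, which gives the first bound. If $aj=bi$, then $i\ge a$ and $j\ge b$, and there are at most $\min\{D/a,(m-D)/b\}$ such roots. Otherwise $|aj-bi|\ge p$, so $i+j\ge p/(a+b)$, and there are at most $(a+b)m/p$ such roots.
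\end{proof}

Let $Z\in\cZ$ have dimension $D$. By Lemma \ref{Kappa}(1), the numbers $\zeta_i=z_i(v^Z)$ are nonzero, and $z_i(sv^Z)=\zeta_is(x_i)$. As $(sv^Z)_i=s(x_i)v_i^Z$, there is $c=c(Z)\in k^m$ such that $\partial Q/\partial z_i=c_iz_i$ on $Z$ for every $i$. Then $Z$ lies in the radical of $Q_c$, so $Q_c$ is invariant under translation by $Z$.

\begin{lem}\label{OneBlock}
For $c=c(Z)$ and any $h$, the support of $\Phi^{c,h}|_{\PP(Z)}$ has dimension at most $D_0$.
\end{lem}

\begin{proof}
Let $v=sv^Z\ne0$, so that $S=S(v)=\{i:s(x_i)=0\}$ has fewer than $D$ elements. Suppose that $\Phi_\bV\ne0$, and put $\sigma=\max_{i\notin S}\sigma_i$. By \eqref{LevelTwo} and the choice of $c$, all the $\rho_i'$ vanish, so $\sigma<2$. By interpolation there is $w\in Z$ with $z_i(w)=h_i$ for $i\in S$, so Lemma \ref{Invariant} gives $\sigma>1$. Write $\sigma=(a+b)/a$ in lowest terms; then $a>b$.

For $i\notin S$, put $\eta_i=\rho_i\zeta_iz_i(v)^{\sigma-1}$ if $\sigma_i=\sigma$, and $\eta_i=0$ otherwise. These are not all zero. By Lemma \ref{Nonstationary}(2), we have $\sum_{i\notin S}\eta_is'(x_i)=0$ for every $s'\in V_D$ vanishing at the $x_i$ with $i\in S$. So we can choose $\eta_i$ for $i\in S$ such that $\sum_i\eta_is'(x_i)=0$ for all $s'\in V_D$. This says that the nonzero polynomial
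\[
\tilde s=g\sum_i\frac{\eta_i}{u-x_i}
\]
has degree less than $m-D$. We have $\tilde s(x_i)=\frac{dg}{du}(x_i)\,\eta_i$. So for $i\notin S$, the ratio $\tilde s(x_i)^a/s(x_i)^b$ lies in a finite set independent of $v$. Hence the support is contained in the closure of a finite union of sets $W$ as in Lemma \ref{Dimension}, one for each possible $\sigma$.

By Lemma \ref{Frame}(3), one of $\sigma$ and $\sigma^*=(a+b)/b$ is a steep slope of some $\cF_i$. Therefore $\nu(\sigma)=\nu(\sigma^*)\ge\nu$, $a+b\le N$, and $a\ge\mu$. This gives $\dim W\le m/\nu$. If $D\le n$, it also gives $\dim W\le n/\mu+Nm/p$. If $D>n$, then $f=0$ on $Z$ and $m-D=n$ by Lemma \ref{Blocks}. In that case $c=0$, so $\sigma^*$ is steep and $b\ge\mu$, and the same bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Vanishing}]
By \eqref{Model}, we must show that $H^j_c(L,K_0)=0$ for $j>m+1+D_0$. By Artin's theorem, $H^{j-1}(L,K_0)$ and $H^j(L,K_0)$ vanish. So the triangle $\jmath_!K_0\to R\jmath_*K_0\to\imath_*\cB$ gives an isomorphism
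\[
\partial\colon H^{j-1}(\PP(L),\cB)\xrightarrow{\ \sim\ }H^j_c(L,K_0).
\]
By Lemma \ref{Support}, the source is the direct sum of the groups $H^{j-1}(\PP(Z),\cB)$ for $Z\in\cZ$. We show that each of them vanishes.

Fix $Z$, put $c=c(Z)$, and choose $h$ as in Lemma \ref{Generic}. As $K^{c,h}$ is lisse, we have $\jmath^*\Psi^{c,h}=K_0$. The adjunction map $\Psi^{c,h}\to R\jmath_*K_0$ induces a morphism from the triangle $\jmath_!K_0\to\Psi^{c,h}\to\imath_*\Phi^{c,h}$ to the triangle above. So the connecting map of the new triangle is the composite
\[
H^{j-1}(\PP(L),\Phi^{c,h})\longrightarrow H^{j-1}(\PP(L),\cB)\xrightarrow{\ \partial\ }H^j_c(L,K_0).
\]
This composite is surjective by Lemma \ref{Generic}, hence so is the first arrow. That arrow comes from a morphism of complexes supported on the disjoint closed sets of Lemma \ref{Support}, so it is a direct sum over $\cZ$. In particular,
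\[
H^{j-1}(\PP(Z),\Phi^{c,h})\longrightarrow H^{j-1}(\PP(Z),\cB)
\]
is surjective. Its source vanishes by Lemma \ref{OneBlock} and \eqref{Degree}.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{MainProof}

Write $b(\cdot)$ for the total dimension of compactly supported cohomology. We bound it by the method of \cite[Lemmas 3.11 and 3.13]{SS20}, which we repeat in order to allow for the phase and for large slopes.

\begin{lem}\label{Betti}
Let $P$ be a polynomial of degree at most $d$ on $\A^n$, where $d\ge2$. Let $z_1,\dots,z_m$ be affine-linear functions, and let $\cF_1,\dots,\cF_m$ satisfy \textup{(A2)}. Then
\[
b\Big(\Lp(P)\otimes\bigotimes_i\cF_i(z_i)\Big)\le B_{d,n}\prod_i\big(2\rk(\cF_i)+\cond(\cF_i)\big),
\]
where $B_{2,n}=1$ and $B_{d,n}=3(d+1)^n$ for $d\ge3$.
\end{lem}

\begin{proof}
Let $\mathcal H$ be a sheaf on $\A^1$ satisfying (A2), and put $h^2=\dim H_c^2(\A^1,\mathcal H)$. At least $h^2$ of its slopes are zero, so the Grothendieck--Ogg--Shafarevich formula gives
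\[
b(\mathcal H)=2h^2-\chi_c(\mathcal H)\le h^2+\cond(\mathcal H)\le\rk(\mathcal H)+\cond(\mathcal H).
\]
Let $\cF$ and $\mathcal G$ satisfy (A2). Then so does $\cF\otimes\mathcal G$, and $\cond(\cF\otimes\mathcal G)\le\cond(\cF)\rk(\mathcal G)+\rk(\cF)\cond(\mathcal G)$. This holds term by term, since at any point the tensor product of representations of slopes $\sigma$ and $\sigma'$ has slopes at most $\max\{\sigma,\sigma'\}$.

For a complex $A$ on $\A^1$, let $\rk(A)$ be the total dimension of its generic stalk. We claim that
\begin{equation}\label{BettiStep}
b(A\otimes\cF)\le\big(\rk(\cF)+\cond(\cF)\big)\rk(A)+\rk(\cF)\,\rk(\FT A).
\end{equation}
The right side is additive, and the left side subadditive, over the simple constituents of the perverse cohomology of $A$. For a skyscraper the claim is clear, and for a middle extension it follows from the previous paragraph.

Now induct on $m$. If $m=0$, the case $d=2$ follows by diagonalizing $P$, and the case $d\ge3$ is \cite[Theorem 12]{Katz01}. If $z_m$ is constant, the last factor multiplies $b$ by at most $\rk(\cF_m)$. Otherwise apply \eqref{BettiStep} to $\cF_m$ and to the image $A$ under $Rz_{m!}$ of the product of the other factors. The stalks of $A$ are obtained by restricting that product to a hyperplane, and those of $\FT A$ by adding a multiple of $z_m$ to $P$. Both are covered by the inductive hypothesis.
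\end{proof}

We turn to the theorem. Translating the sheaves changes neither (A1)--(A3), nor $C$, nor the steep slopes, and a translate of a quadratic phase is again one. So we may assume $h=0$. Let $x_1,\dots,x_m\in k$ be the roots of $g$. For the prime $\pi$ vanishing at $x_i$, let $\cF_i$ be the base change of $\cF_\pi$ along the embedding $\F_q[u]/(\pi)\to k$ sending $u$ to $x_i$.

The sheaf $\bigotimes_i\cF_i(f(x_i))$ on $V_n$ descends to a sheaf over $\F_q$ that is mixed of nonpositive weights and has trace function $t$. This is the tensor induction construction in the proof of \cite[Corollary 3.14]{SS20}, also used in \cite[Section 4]{SS25}; it does not involve the slopes. Tensoring with $\Lp(\langle\alpha f^2+\beta f\rangle)$ gives a sheaf $\cF$ whose trace function is our summand.

By the Grothendieck--Lefschetz trace formula and Deligne's theorem \cite{Del}, the absolute value of the sum is at most $\sum_jq^{j/2}\dim H^j_c(V_n,\cF)$. By Theorem \ref{Vanishing} and Lemma \ref{Betti}, this is at most $q^{(n+1+D_0)/2}C^m$. The numerators of the steep slopes are at most $C$, so Theorem \ref{Main} follows.

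For Corollary \ref{Weyl}, note that $\nu\ge3$ in case (1) and $\mu\ge2$ in case (2).

\section{Proof of Proposition \ref{Sharp}}

The function $y\mapsto e(y/g)$ is a nontrivial additive character of the field $\F_q[u]/(g)$. So $t$ is the trace function of the normalized Fourier transform of an Artin--Schreier sheaf of slope $N$. By \cite{Lau}, this transform is lisse, pure of weight $0$, and geometrically irreducible of rank $N-1\ge2$, with all slopes equal to $N/(N-1)$. It therefore satisfies (A1)--(A3) and has conductor $1$. Its nontrivial quadratic twists have slope $2$, so $N/(N-1)$ is the only steep slope.

Write $\deg g=Nj$, so that $X=q^{(N-1)j}$. For $\deg y<\deg g$, the sum of $e(fy/g)$ over $|f|<X$ is $X$ if $\deg y<j$, and is $0$ otherwise. If $\deg y<j$ then $\deg(y^N/g)\le-N$, so $e(y^N/g)=1$. Hence
\[
\sum_{|f|<X}t(f)=-|g|^{-1/2}Xq^j=-X^{1/2}q^{j/2}.
\]
It remains to note that $q^j=|g|^{1/N}=X^{1/(N-1)}$.

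\section{Proof of Theorem \ref{Poly}}

Put $\eta_d=\frac1{d-1}-\frac{d-2}p$. By the argument of Section \ref{MainProof}, including Lemma \ref{Betti}, it suffices to prove the following statement over $k$.

\begin{prop}
Let $1\le n\le m$ and $2\le d<p$. Let $\cF_1,\dots,\cF_m$ satisfy \textup{(A2)} and \textup{(A3)} and have no steep slopes, and let $P\in k((1/u))[T]$ have degree at most $d$. Then
\[
H^j_c\Big(V_n,\ \Lp(\langle P(f)\rangle)\otimes\bigotimes_i\cF_i(f(x_i))\Big)=0\qquad\text{for }j>2n+1-\eta_dn.
\]
\end{prop}

\begin{proof}
We induct on $d$, the case $d=2$ being Theorem \ref{Vanishing}. Let $d\ge3$, and let $\alpha$ be the coefficient of $T^d$ in $P$. Suppose that the group is nonzero for $j=2n+1-E$. We must show that $E\ge\eta_dn$, so we may assume that $E<n$ and $\eta_d>0$.

\emph{Step 1: a large critical locus.} We use Section \ref{Stalks} with $U=V_n$ and $z_i(f)=f(x_i)$. All the slopes are at most $2$. So by Lemma \ref{Nonstationary}(1) with $\sigma=d$, the stalks of $\cB$ vanish outside the constructible set $W$ of those $[f]$ such that
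\[
\langle\alpha f^{d-1}w\rangle=0\quad\text{for all }w\in V_n\text{ vanishing at the }x_i\text{ with }i\in S(f).
\]
By Artin's theorem, $H^{j-1}(\PP(V_n),\cB)\ne0$. Hence \eqref{Degree} gives $\dim W\ge n-E$.

\emph{Step 2: a subspace on which the leading term vanishes.} Let $f$ be the monic polynomial at the generic point of a component of $W$ of maximal dimension, and let $F$ be generated over $k$ by its roots. As in Lemma \ref{Dimension}, at least $\dim W$ distinct roots are moving. As in \eqref{Lequation}, there is $\omega\in F(u)$, whose finite poles are simple and lie among the $x_i$ with $i\in S(f)$, such that $\varepsilon=\alpha f^{d-1}+\omega$ has degree less than $-n$. For every $k$-derivation $\delta$ of $F$ we have
\[
f\,\delta\omega-(d-1)\omega\,\delta f=f\,\delta\varepsilon-(d-1)\varepsilon\,\delta f.
\]
The left side is a polynomial, because $f$ and $\delta f$ vanish at the $x_i$ with $i\in S(f)$. The right side has negative degree. So both are zero, and $\phi=-\omega/f^{d-1}$ satisfies $\delta\phi=0$.

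If a moving root is a pole of $\phi$, the order of that pole is therefore divisible by $p$. Such a root is not one of the $x_i$, so its multiplicity in $f$ is at least $p/(d-1)$. Let $B$ be the largest monic divisor of $f$ all of whose roots are poles of $\phi$, and put $n'=\deg f-\deg B+1$. Then
\begin{equation}\label{nprime}
n'\ge n-E-\frac{(d-1)n}p,\qquad n'+\deg B\le n.
\end{equation}
The function $\phi B^d$ is a polynomial, and $\alpha=\phi+\varepsilon/f^{d-1}$. For $0\le i\le d(n'-1)$, the degree of $u^iB^d\varepsilon/f^{d-1}$ is at most $\deg f-n-1\le-2$. Hence $\langle\alpha B^du^i\rangle=0$ for these $i$. These are polynomial equations over $k$ in the coefficients of $B$. By the Nullstellensatz, we may replace $B$ by a monic solution in $k[u]$ of the same degree. Then $\langle\alpha(Bs)^d\rangle$ vanishes identically on $V_{n'}$.

\emph{Step 3: induction on the fibers.} Consider the map $V_n\to V_n/BV_{n'}$. On a fiber $f=f_1+Bs$, the phase is $\langle P_1(s)\rangle$ with $P_1\in k((1/u))[T]$ of degree at most $d-1$. The factors with $B(x_i)=0$ are constant. The others are pullbacks along $s\mapsto s(x_i)$ of affine transforms of the $\cF_i$, and there are at least $m-\deg B\ge n'$ of them. So the inductive hypothesis applies to every fiber. The Leray spectral sequence gives
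\[
j\le2(n-n')+2n'+1-\eta_{d-1}n',
\]
that is, $E\ge\eta_{d-1}n'$. Since $\eta_{d-1}>0$, combining this with \eqref{nprime} yields
\[
\frac En\ge\Big(1-\frac{d-1}p\Big)\frac{\eta_{d-1}}{1+\eta_{d-1}}.
\]
The last fraction lies between $\frac1{d-1}-\frac{d-3}p$ and $\frac1{d-1}$. So the right side is at least $\frac1{d-1}-\frac{d-3}p-\frac1p=\eta_d$.
\end{proof}

\end{document}
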